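# A short proof of the exact formulas for timelike Liouville theory at $b=1/\sqrt2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee computed the zero-point, one-point, antipodal two-point and resonant three-point functions of timelike Liouville theory on the sphere at $b=1/\sqrt2$, without charge neutrality. In particular, he found the partition function $e/(4\pi\sqrt2\,\mu)$. We give one short proof of all fourteen of his theorems, in somewhat larger parameter ranges. We also show that the integral defining the partition function converges absolutely.

## 1. Introduction

### Previous work

The formulas below are due to Chatterjee [1, Theorems 2.1–2.14], and I know of no other proof of them. The Hankel contour for the zero mode was proposed by Usciati, Guillarmou, Rhodes and Santachiara [2]. For general couplings and insertions, Cerclé and Usciati [3] list convergence of the zero-mode integral as an open problem.

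We keep the outline of [1]: evaluate the Coulomb integrals by a determinant, sum them by a Mellin–Barnes integral, and integrate the zero mode. The determinant computation on the sphere goes back to Caillol [4]; see [5] for point charges. Summation by residues is the classical method behind Ramanujan's master theorem [6, Ch. XI].

### What is new

In [1] the outline is carried out four times, and most of the work lies in the estimates. We carry it out once, with the following simplifications.

1. **Growth.** One logarithmic derivative gives exponential decay in a whole half-plane, so one circular arc closes the contour. This replaces the asymptotic expansion of the Barnes function, four growth lemmas and four two-stage contour arguments. Wagner's energy bound is not needed either.
2. **Three points.** The three-point integrand is a combination of two two-point integrands with coefficients $O(|z|)$. A telescoping sum and a beta integral replace the six hypergeometric lemmas of [1].
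3. **The delta function.** We apply Cauchy's theorem in the total charge, together with the Riemann–Lebesgue lemma. No derivative estimates are needed.
4. **The Hankel contour.** One exact identity gives all four results.

Section 6 proves absolute convergence of the partition function, which corrects a remark made before Theorem 2.2 of [1]. No result of [1] is used in the proofs.

### Definitions

On the unit sphere put $\Delta(x,y)=\|x-y\|^2/4$. The Green function satisfies $e^{-2G_{\mathbb S^2}}=e\Delta$. For charges $\alpha_j$ at points $x_j$, set
$$w=-1-\sqrt2\sum_j\alpha_j,\qquad A=\prod_{j<k}\bigl(e\Delta(x_j,x_k)\bigr)^{2\alpha_j\alpha_k}.$$
Fix $\mu>0$. As in the proofs of [1], we start from the Coulomb-gas series [1, (1.5)–(1.6)] for the correlation function with zero mode $c$. At $b=1/\sqrt2$ it reads
$$C(c)=A\sum_{n\ge0}\frac{a_n}{n!}(-t)^n,\qquad t=\mu e^{\sqrt2c},$$
where $a_0=1$ and, with $dy$ denoting area measure,
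$$a_n=e^{n(n-3-2w)/2}\int_{(\mathbb S^2)^n}\prod_{l<m}\Delta(y_l,y_m)\prod_{j,l}\Delta(x_j,y_l)^{\sqrt2\alpha_j}\,dy_1\cdots dy_n. \tag{1}$$
The regularized real-line and Hankel integrals over the zero mode are
$$C_\epsilon=\int_{\mathbb R}e^{-\sqrt2wc-\epsilon^2c^2}C(c)\,dc,$$
$$\widetilde C_\epsilon=(1-e^{-2\pi iw})\int_0^\infty e^{-\sqrt2wc-\epsilon^2c^2}C(c)\,dc-i\int_0^{\sqrt2\pi}e^{-\sqrt2iwu}C(iu)\,du.$$

All configurations in [1] belong to one family. Let $\operatorname{Re}p,\operatorname{Re}q>0$ and $r\in\{0,1\}$. Place the charges
$$\frac{p-1}{\sqrt2}\ \text{ at }-e_3,\qquad \frac{q-1}{\sqrt2}\ \text{ at }e_3,\qquad \frac r{\sqrt2}\ \text{ at }e_1.$$
A zero charge is the same as no insertion. Then
$$w=1-r-p-q,\qquad A=e^{(p-1)(q-1)}(e/2)^{r(p+q-2)}.$$
We consider four cases, each with an exponent $\kappa$ satisfying $-1<\operatorname{Re}\kappa<1$.

| Case | Insertions | Range here | Range in [1] | $\kappa$ |
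|---|---|---|---|---|
| I | none or one: $r=0$, $p=1$ | $-2<\operatorname{Re}w<0$ | $-1\le\operatorname{Re}w<0$ | $w+1$ |
| II | two: $r=0$ | $-1<\operatorname{Re}w<0$ | $-\frac12<\operatorname{Re}w<0$ | $w$ |
| III | three: $r=1$ | $-1<\operatorname{Re}w<0$ | $-\frac12<\operatorname{Re}w<0$ | $w$ |
| IV | two: $r=0$ | $0\le\operatorname{Re}w<1$ | $\operatorname{Re}w=0$ | $w$ |

Let $G$ be the Barnes function. Powers of complex numbers are principal, except that $\Gamma(s)^z=e^{z\log\Gamma(s)}$. Here $\log\Gamma$ is holomorphic off $(-\infty,0]$ and real on $(0,\infty)$. For $\operatorname{Re}a>0$ put
$$F(m,a)={}_2F_1(1,m;a;\tfrac12)=\sum_{k\ge0}\frac{(m)_k}{(a)_k2^k},\qquad U(a,a')=\frac{F(a+a'-1,a)}{2\Gamma(a)\Gamma(a')}.$$
Both functions are holomorphic, by the ratio test. Let $T=1$ if $r=0$, and
$$T(z)=2^{-z}\bigl[U(p,z+q)-U(z+p+1,q-1)\bigr]\quad\text{if }r=1.$$
Finally, define
$$\phi(z)=\frac{(4\pi)^ze^{z(z-3-2w)/2}\,G(z+r+p)\,G(z+r+q)}{G(p)\,G(q)\,\Gamma(z-w)^z}\,T(z), \tag{2}$$
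$$f(z)=\Gamma(z+1)\phi(z),\qquad M(z)=\Gamma(-z)f(z)=-\frac{\pi\phi(z)}{\sin\pi z}.$$
In each case, $f$ is the function called $f$ in [1].

### The theorem

**Theorem.**

**(a)** *Let $c\in\mathbb R$. In cases I–III, for $\operatorname{Re}w\le\sigma<0$,*
$$C(c)=\frac A{2\pi i}\int_{\operatorname{Re}z=\sigma}M(z)\,t^z\,dz.$$
*In case IV, for $\operatorname{Re}w<\sigma<1$, the right side equals $C(c)-A$. The integrals converge absolutely.*

**(b)** *In cases I–III,*
$$\lim_{\epsilon\downarrow0}\epsilon^{-\kappa}C_\epsilon=AS\,(4\pi\mu)^we^{-w(w+3)/2}\,\Gamma(-w)\,\frac{2^{\kappa/2}}{\sqrt{2\pi}}\cos\Bigl(\frac{\pi\kappa}2\Bigr)\Gamma\Bigl(\frac{\kappa+1}2\Bigr),$$
*where*
$$S=\begin{cases}\dfrac{G(w+2)}{G(-w)}&\text{in case I},\\[2ex] \Gamma(w+1)\dfrac{G(1-p)G(1-q)}{G(p)G(q)}&\text{in case II},\\[2ex] \Gamma(w+1)\dfrac{G(1-p)G(1-q)}{G(p)G(q)}\cdot\dfrac{(1-2p)\sin\pi p+(1-2q)\sin\pi q}{2^w\cdot4\pi}&\text{in case III}.\end{cases}$$
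*In case II the limit vanishes exactly when $p=1$ or $q=1$. In case III it is nonzero if $\operatorname{Re}w>-\frac12$. With no insertions (case I, $w=-1$), the formula gives*
$$\lim_{\epsilon\downarrow0}C_\epsilon=\frac e{4\pi\sqrt2\,\mu}.$$

**(c)** *For two antipodal charges $\alpha_j=-\frac1{2\sqrt2}+iP_j$, as distributions in $(P_1,P_2)\in\mathbb R^2$,*
$$C_\epsilon\longrightarrow\pi e^{1/4+2P_1^2}\,\delta(P_1+P_2).$$

**(d)** *In cases I–III,*
$$\lim_{\epsilon\downarrow0}\epsilon^{-\kappa}\widetilde C_\epsilon=(1-e^{-2\pi iw})\lim_{\epsilon\downarrow0}\epsilon^{-\kappa}C_\epsilon.$$
*With no insertions, $\widetilde C_\epsilon=0$. In the setting of (c), $\widetilde C_\epsilon\to0$ as a distribution.*

Part (a) contains Theorems 2.1, 2.4, 2.7, 2.9 and 2.12 of [1]. Part (b) contains Theorems 2.2, 2.5, 2.8 and 2.13. Part (c) is Theorem 2.10. Part (d) contains Theorems 2.3, 2.6, 2.11 and 2.14.

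### Classical facts used

Besides the beta integral and the reflection formula, we use the following facts [7, Chs. XII–XIII]. The function $G$ is entire, vanishes exactly at $0,-1,-2,\dots$, and satisfies $G(1)=1$ and $G(z+1)=\Gamma(z)G(z)$. With $\psi=\Gamma'/\Gamma$ and $\ell=\frac12\log2\pi$,
$$\frac{G'}G(z)=\ell+\tfrac12-z+(z-1)\psi(z). \tag{3}$$
Stirling's formula says that, as $z\to\infty$ with $|\arg z|\le2$, uniformly for bounded $a$,
$$\begin{aligned}\log\Gamma(z+a)&=(z+a-\tfrac12)\log z-z+\ell+O(|z|^{-1}),\\ \psi(z+a)&=\log z+(a-\tfrac12)/z+O(|z|^{-2}).\end{aligned} \tag{4}$$

## 2. The coefficients

**Lemma 1.** *For $n\ge1$ we have $a_n/n!=\phi(n)$. In cases I–III this also holds for $n=0$.*

*Proof.* We first compute $T(n)$ when $r=1$. If $\tau_k$ is the $k$th term of $F(m,a)$, then the $k$th term of $\frac{m-a}aF(m,a+1)$ is $2\tau_{k+1}-\tau_k$. Summing over $k$ gives $F(m,a)-\frac{m-a}aF(m,a+1)=2$. Hence
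$$U(a,a')-U(a+1,a'-1)=\frac1{\Gamma(a)\Gamma(a')}.$$
This telescopes to
$$T(n)=2^{-n}\sum_{j=0}^n\frac1{\Gamma(p+j)\Gamma(q+n-j)}\qquad(n\ge0). \tag{5}$$
In particular, (2) gives $\phi(0)=1$ in cases I–III.

Now let $n\ge1$. Give a point of the sphere height $2h-1$ and longitude $\theta$, and put $\xi=\sqrt h\,e^{i\theta}$ and $\eta=\sqrt{1-h}$. Then
$$dy=2\,dh\,d\theta,\qquad\Delta(y,y')=|\xi\eta'-\xi'\eta|^2,\qquad\Delta(y,-e_3)=h,\qquad\Delta(y,e_3)=1-h.$$
Let $N=n+r$. If $r=1$, add the fixed point $y_N=e_1$, which has $\xi_N=\eta_N=2^{-1/2}$. By Vandermonde's identity, the integrand in (1) is
$$\Bigl|\det\bigl(\xi_l^{\,j}\eta_l^{\,N-1-j}\bigr)_{1\le l\le N,\ 0\le j<N}\Bigr|^2\ \prod_{l=1}^nh_l^{p-1}(1-h_l)^{q-1}.$$
It is absolutely integrable because $\operatorname{Re}p,\operatorname{Re}q>0$.

Expand the determinant and its conjugate. Integration over the longitudes removes every pair of permutations except those that agree on $1,\dots,n$, and such permutations are equal. An integrated point with exponent $j$ then contributes
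$$B_j=4\pi\int_0^1h^{p+j-1}(1-h)^{q+N-j-2}\,dh=4\pi\,\frac{\Gamma(p+j)\Gamma(q+N-1-j)}{\Gamma(n-w)}.$$
The fixed point, if present, contributes $2^{-n}$. The integral in (1) is therefore
$$n!\prod_{j=0}^{n-1}B_j\quad(r=0),\qquad\quad n!\,2^{-n}\sum_{j=0}^n\ \prod_{0\le k\le n,\ k\ne j}B_k\quad(r=1).$$
Now use $\prod_{j=0}^{N-1}\Gamma(p+j)=G(N+p)/G(p)$, the same identity for $q$, and (5). ∎

## 3. The Mellin–Barnes formula

We need the behaviour of $f$ at infinity and at $z=w$.

**Lemma 2.** *Fix $t>0$. If $z=x+iy$, $x\ge\operatorname{Re}w$ and $|z|$ is large, then*
$$|\phi(z)t^z|\le e^{\pi|y|-|z|}.$$
*If also $\operatorname{dist}(z,\mathbb Z)\ge\frac12$, then $M(z)t^z=O(e^{-|z|})$. Both bounds are locally uniform in $(p,q)$.*

*Proof.* First let $r=0$. By (3) and (4), for large $z$ with $|\arg z|\le2$,
$$\begin{aligned}\frac{G'}G(z+a)&=(z+a-1)\log z-z+\ell+O(|z|^{-1}),\\ \bigl(z\log\Gamma(z-w)\bigr)'&=(2z-w-\tfrac12)\log z-z+\ell-w-\tfrac12+O(|z|^{-1}).\end{aligned}$$
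The exponential factors in (2) have logarithmic derivative $\log4\pi+z-\frac32-w$. Since $p+q=1-w$, the parameters cancel from the main terms:
$$\frac{\phi'}\phi(z)=-\tfrac12\log z+(\log4\pi+\ell-1)+O(|z|^{-1}). \tag{6}$$
Integrate from a fixed large real number to $|z|$, and then along a circular arc to $z$. The constant in (6) is real, so
$$\log|\phi(z)t^z|\le-\tfrac12x\log|z|+\tfrac12y\arg z+O(|x|+\log|z|). \tag{7}$$

Now let $r=1$, and write $\phi_{p,q}$ for the function (2) with $r=0$. With $m=z-w-1$, the recursion for $G$ gives
$$\phi(z)=2^{-z-1}\Bigl[F(m,p)\,\phi_{p+1,q}(z)-\frac{q-1}{z+p}\,F(m,z+p+1)\,\phi_{p,q+1}(z)\Bigr]. \tag{8}$$
Both $\phi_{p+1,q}$ and $\phi_{p,q+1}$ belong to case II, with the same $w$ as $\phi$. The binomial series and the beta integral give Euler's formula in the form
$$F(m,a)=1+\frac m2\int_0^1(1-u)^{a-1}(1-u/2)^{-m-1}\,du.$$
Hence $|F(m,a)|\le1+|m|\,2^{\operatorname{Re}m}/\operatorname{Re}a$ whenever $\operatorname{Re}m\ge-1$. In (8) we have $\operatorname{Re}m\ge-1$, and both values of $a$ satisfy $\operatorname{Re}a\ge\operatorname{Re}p$. So the coefficients of $\phi_{p+1,q}$ and $\phi_{p,q+1}$, including the factor $2^{-z-1}$, are $O(|z|)$. Thus (7) also holds for $r=1$.

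Since $x>-2$ and $|\arg z|\le2$, for large $|z|$ the right side of (7) is at most
$$-2|x|+|y|+O(\log|z|)\le3|y|-2|z|+O(\log|z|)\le\pi|y|-|z|.$$
Finally, $1/|\sin\pi z|=O(e^{-\pi|y|})$ when $\operatorname{dist}(z,\mathbb Z)\ge\frac12$. ∎

Taking $z=n$ shows that the series defining $C(c)$ converges absolutely, locally uniformly in $(p,q)$ and $c\in\mathbb C$.

**Lemma 3.** *We have $f(w+s)=s^{\kappa+s}H(s)$, where $H$ is holomorphic on a neighbourhood of $\{\operatorname{Re}s\ge0\}$. In cases I–III, $H(0)=(4\pi)^we^{-w(w+3)/2}S$. In case IV, $H$ is jointly holomorphic in $(s,p,q)$.*

*Proof.* Put $z=w+s$, and substitute $\Gamma(s)^{-z}=s^{w+s}\,\Gamma(1+s)^{-z}$ in (2).

In cases II–IV we have $\operatorname{Re}z>-1$, so every factor of $f$ other than $s^{w+s}$ is holomorphic. In case I, use in addition
$$\Gamma(z+1)G(z+1)=G(z+2),\qquad G(z+q)=G(s)=s\,\frac{G(1+s)}{\Gamma(1+s)}.$$

To find $H(0)$, set $z=w$, noting that $w+r+p=1-q$ and $w+r+q=1-p$. In case III we also need $T(w)=2^{-w}[U(p,-p)-U(1-q,q-1)]$. Since $F(-1,a)=1-\frac1{2a}$, the reflection formula gives
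$$U(a,-a)=\frac{(1-2a)\sin\pi a}{4\pi}.$$
This yields the stated value. ∎

**Proof of (a).** By Lemma 3, the only possible poles of $M(z)t^z$ in $\operatorname{Re}z>\operatorname{Re}w$ are at the integers $n\ge0$ in that half-plane. The residue at $n$ is $-\phi(n)(-t)^n$.

Integrate clockwise around the region $\{\operatorname{Re}z>\sigma,\ |z|<k+\frac12\}$, and let the integer $k$ tend to infinity. By Lemma 2 the arc contributes $O(ke^{-k})$, and the line integral converges absolutely at infinity. Therefore
$$\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma}M(z)t^z\,dz=\sum_{n\ge0,\ n>\sigma}\phi(n)(-t)^n.$$
If $\sigma=\operatorname{Re}w$, indent the contour to the right of $w$. Near $w$ we have $M(z)=O(|z-w|^{\operatorname{Re}\kappa})$ with $\operatorname{Re}\kappa>-1$. So the singularity is integrable, and the indentation contributes nothing in the limit. Lemma 1 finishes the proof. ∎

## 4. The zero mode on the real line

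Parts (b) and (c) come from the same formula. Define
$$\begin{aligned}D_\epsilon&=C_\epsilon,&\epsilon_0&=-\tfrac12\operatorname{Re}w&&\text{in cases I–III},\\ D_\epsilon&=C_\epsilon-A\tfrac{\sqrt\pi}\epsilon e^{w^2/(2\epsilon^2)},\quad&\epsilon_0&=\tfrac14&&\text{in case IV with }\operatorname{Re}w\le\tfrac14.\end{aligned}$$
By Lemma 3,
$$AM(w+s)\mu^{w+s}=\frac{s^\kappa R(s)}{w+s},\qquad\text{where }R(s)=-A\,s^sH(s)\,\Gamma(1-w-s)\,\mu^{w+s}.$$
On the strip $0\le\operatorname{Re}s\le\epsilon_0$, the function $R$ is continuous, and it tends to zero at infinity by Lemma 2. So $R$ is bounded there. In case IV the bound is locally uniform in $(p,q)$, including at $w=0$.

Let $0<\epsilon\le\epsilon_0$. Insert (a), with $\sigma=\operatorname{Re}w+\epsilon$, into the definition of $C_\epsilon$. The double integral converges absolutely, and
$$\int_{\mathbb R}e^{\sqrt2sc-\epsilon^2c^2}\,dc=\frac{\sqrt\pi}\epsilon e^{s^2/(2\epsilon^2)}.$$
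Substituting $z=w+\epsilon\zeta$ gives
$$\epsilon^{-\kappa}D_\epsilon=\frac1{2\sqrt\pi}\int_{\mathbb R}\frac{R(\epsilon\zeta)}{w+\epsilon\zeta}\,\zeta^\kappa e^{\zeta^2/2}\,du,\qquad\zeta=1+iu. \tag{9}$$
Here $|w+\epsilon\zeta|\ge|\operatorname{Re}w+\epsilon|\ge\epsilon$, and so $|w|/|w+\epsilon\zeta|\le1+|\zeta|$. Also $|e^{\zeta^2/2}|=e^{(1-u^2)/2}$. Consequently
$$|w\,\epsilon^{-\kappa}D_\epsilon|\le K, \tag{10}$$
where $K$ is independent of $\epsilon$ and, in case IV, locally uniform in $(p,q)$. For $w\ne0$, dominated convergence gives
$$\lim_{\epsilon\downarrow0}\epsilon^{-\kappa}D_\epsilon=\frac{AH(0)\Gamma(-w)\mu^w}{2\sqrt\pi}\int_{\mathbb R}\zeta^\kappa e^{\zeta^2/2}\,du. \tag{11}$$

**Proof of (b).** Since $\operatorname{Re}\kappa>-1$, we may move the line $\operatorname{Re}\zeta=1$ in (11) to the imaginary axis. The integral becomes
$$\int_{\mathbb R}(iu)^\kappa e^{-u^2/2}\,du=2^{(\kappa+1)/2}\cos\Bigl(\frac{\pi\kappa}2\Bigr)\Gamma\Bigl(\frac{\kappa+1}2\Bigr).$$
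Together with the value of $H(0)$, this gives the stated limit.

The nonvanishing claims are checked as in [1]. In cases II and III, only the factor $S$ can vanish. In case II the real parts of $p$ and $q$ lie in $(0,2)$, so $G(1-p)G(1-q)=0$ exactly when $p=1$ or $q=1$. In case III with $\operatorname{Re}w>-\frac12$ they lie in $(0,\frac12)$, so the Barnes factors are nonzero. The trigonometric factor has positive real part, because for $a=x+iy$ with $0<x<\frac12$,
$$\operatorname{Re}\bigl[(1-2a)\sin\pi a\bigr]=(1-2x)\sin\pi x\cosh\pi y+2y\cos\pi x\sinh\pi y>0.\qquad∎$$

**Proof of (c).** We are in case IV, with $p=\frac12+i\sqrt2P_1$ and $w=i\tau$, where $\tau=-\sqrt2(P_1+P_2)$. The term
$$C_\epsilon-D_\epsilon=A\,\frac{\sqrt\pi}\epsilon\,e^{-(P_1+P_2)^2/\epsilon^2}$$
converges to $\pi A\,\delta(P_1+P_2)$. On the line $P_1+P_2=0$ we have $A=e^{1/4+2P_1^2}$. It remains to show that $D_\epsilon\to0$ as a distribution.

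Use $(P_1,\tau)$ as coordinates, and take a test function $\chi$ supported in $[-L,L]^2$. Fix $P_1$ and omit it from the notation. Regard $D_\epsilon$ as a function of $w$, with $q=1-p-w$. Then
$$\int D_\epsilon(i\tau)\chi(\tau)\,d\tau=\int_{-L}^L\epsilon^{i\tau}\Bigl[\tau\epsilon^{-i\tau}D_\epsilon(i\tau)\,\frac{\chi(\tau)-\chi(0)}\tau\Bigr]d\tau+\chi(0)\int_{-L}^LD_\epsilon(i\tau)\,d\tau.$$

By (10) and (11), the bracket is uniformly bounded and converges for $\tau\ne0$. It therefore converges in $L^1[-L,L]$. The first term tends to zero by the Riemann–Lebesgue lemma.

For the second term, consider the rectangle $0\le\operatorname{Re}w\le\frac14$, $|\operatorname{Im}w|\le L$, on which $\operatorname{Re}q\ge\frac14$. By (9), $D_\epsilon$ is continuous on this rectangle and holomorphic inside it. Cauchy's theorem replaces the left side of the rectangle by the other three sides. On those sides $w$ stays away from $0$, so (10) gives $D_\epsilon(w)=O(\epsilon^{\operatorname{Re}w})$. Thus the second term also tends to zero.

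Both terms are bounded uniformly in $\epsilon$ and in $|P_1|\le L$. Dominated convergence in $P_1$ completes the proof. ∎

## 5. The Hankel contour

When the integrals converge without a cutoff, the two contours are related by a contour deformation, as noted in [2]. We compute the error caused by the cutoff exactly.

**Proof of (d).** Let $\operatorname{Re}w\le0$ and $w\ne0$. Put $\omega=1-e^{-2\pi iw}$ and $\lambda_n=\sqrt2(n-w)$. Then $\operatorname{Re}\lambda_n\ge0$ and $|\lambda_n|\ge|w|$ for all $n\ge0$. Direct integration and integration by parts give, respectively,
$$-i\int_0^{\sqrt2\pi}e^{i\lambda_nu}\,du=\frac\omega{\lambda_n},\qquad\int_{-\infty}^0e^{\lambda_nc-\epsilon^2c^2}\,dc=\frac{1-\rho(\lambda_n/\epsilon)}{\lambda_n},$$
where $\rho(\lambda)=\int_0^\infty2ue^{-u^2-\lambda u}\,du$. The series for $C$ may be integrated term by term over these two paths, since $\sum|a_n|\mu^n/n!<\infty$. This gives
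$$\widetilde C_\epsilon-\omega C_\epsilon=\omega A\sum_{n\ge0}\frac{a_n(-\mu)^n}{n!}\,\frac{\rho(\lambda_n/\epsilon)}{\lambda_n}.$$
For $\operatorname{Re}\lambda\ge0$ we have $|\rho(\lambda)|\le1$, and one integration by parts gives $|\rho(\lambda)|\le2/|\lambda|$. Since $\omega/w$ is locally bounded,
$$|\widetilde C_\epsilon-\omega C_\epsilon|\le K'\min(1,\epsilon/|w|), \tag{12}$$
with $K'$ locally uniform in $(p,q)$.

In cases I–III, multiply (12) by $|\epsilon^{-\kappa}|$ and use $\operatorname{Re}\kappa<1$. With no insertions, $\omega=0$, so the identity gives $\widetilde C_\epsilon=0$.

In the setting of (c), the bound (12) and dominated convergence show that $\widetilde C_\epsilon-\omega C_\epsilon\to0$ in $L^1_{\rm loc}(\mathbb R^2)$. Moreover $\omega C_\epsilon\to0$ as a distribution by (c), because $\omega$ is smooth and vanishes on $P_1+P_2=0$. ∎

This completes the proof of the theorem.

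## 6. The partition function needs no cutoff

**Corollary.** *With no insertions, $\int_{\mathbb R}e^{\sqrt2c}C(c)\,dc$ converges absolutely and equals $e/(4\pi\sqrt2\,\mu)$.*

*Proof.* Put $g(y)=M(-1+iy)=(iy)^{iy}H(iy)\Gamma(1-iy)$. By (a),
$$e^{\sqrt2c}C(c)=\frac1{2\pi\mu}\int_{\mathbb R}g(y)\,e^{iy(\log\mu+\sqrt2c)}\,dy.$$
The function $g$ is continuous, and it is smooth away from $0$. Near $0$ we have $g'(y)=O(\log(1/|y|))$. At infinity, $g=O(e^{-|y|})$ by Lemma 2, and $g'/g=O(\log|y|)$ by (6).

Hence $g$ is locally absolutely continuous and $g,g'\in L^2$. By Plancherel's theorem and the Cauchy–Schwarz inequality, its Fourier transform is integrable. The value of the integral follows from (b) by dominated convergence. ∎
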